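# General solution of multidimensional systems joining matrix Burgers type and $n$-wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dressing method for first order matrix PDEs in any number $D$ of independent variables. We prove that a dressing scheme which gives all solutions of the linearized system also gives all local analytic solutions of the nonlinear one. This yields the general solution of Zenchuk's system joining Burgers type and $n$-wave equations. For every $D\ge4$ we then construct a system of resonance type with a Hermitian reduction. Its Cauchy problem reduces to linear equations, and its solutions contain arbitrary functions of $D-1$ variables. Finally, we show that every first order dressing kernel is an $n$-wave kernel plus an operator of finite rank.

## 1 Introduction

The dressing method [1, 2] produces solutions of nonlinear PDEs from a linear integral equation. Its standard multidimensional example is the $(2+1)$-dimensional $n$-wave equation [3]. Zenchuk [4] used the method to join the $n$-wave and matrix Burgers hierarchies into a $(3+1)$-dimensional system, and found particular solutions with arbitrary functions of three variables. He also derived a $(3+1)$-dimensional equation of resonance wave interaction, with solutions containing functions of two variables.

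Later work increased the number of variables, but the size of the solution space remained the main difficulty. The systems of Zenchuk and Santini [5] have solutions with functions of $D-2$ variables, and that paper regards the mixed systems as only partially integrable. Some functions of $D-1$ variables were obtained in [6], but too few for the general solution. In [7] a full solution space is suggested by the small amplitude limit, and a rigorous justification is left open. The system of [8] is completely integrable and has a Hermitian reduction, but it is linearizable by an algebraic substitution.

Here we prove a completeness theorem for a whole class of dressing schemes in any dimension. It applies to the mixed system of [4] and to new systems, all of which contain the $n$-wave equation.

The basic object is a *scheme* $(\omega,\mathcal T,\mathcal T')$. Here $t=(t_1,\dots,t_D)$, $\partial_l=\partial/\partial t_l$, and $\omega=\sum_l\omega_l\,dt_l$ with constant $m'\times m$ matrices $\omega_l$. Further, $\mathcal T$ is a linear space of rows of $m'$ constant one-forms, and $\mathcal T'$ is a linear space of columns of $m$ constant one-forms. We require

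$$\tau\wedge\omega=0,\qquad \omega\wedge\tau'=0\qquad(\tau\in\mathcal T,\ \tau'\in\mathcal T').\tag{1}$$

A matrix of one-forms is said to belong to $\mathcal T$ if all its rows do, and to $\mathcal T'$ if all its columns do. It belongs to $\mathcal T+\mathcal T'$ if it is a sum of two such matrices.

The dressing functions are a row $\phi(\lambda;t)$ and a column $\psi(\mu;t)$ satisfying the *free equations*

$$d\phi\in\mathcal T,\qquad d\psi\in\mathcal T'.\tag{2}$$

By (1), the form $\phi\,\omega\,\psi$ is closed. As in [4], consider

$$\phi=\Psi*U,\qquad \Psi(\lambda,\mu;t)=\delta(\lambda-\mu)+\int_0^t\phi\,\omega\,\psi ,\tag{3}$$

where $*$ is integration over the inner spectral parameter. Put $R(s,t)=\psi(s)*\phi(t)$ and $K(s,t)=\psi(s)*U(t)$. Then (3) gives an equation of Gel'fand–Levitan type,

$$K(s,t)+\int_0^t R(s,z)\,\omega\,K(z,t)=R(s,t),\qquad V(t)=K(t,t).\tag{4}$$

The point $z$ runs over the segment $[0,t]$, and $\omega=\sum\omega_l\,dz_l$ in the integral. We use the dressing in the form (4). We allow any *free kernel*, that is, any $m\times m'$ matrix function $R$ with $d_sR\in\mathcal T'$ and $d_tR\in\mathcal T$.

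The nonlinear system of the scheme is

$$dV+V\omega V\in\mathcal T+\mathcal T',\tag{5}$$

and its linear problem is

$$d_sK\in\mathcal T',\qquad d_tK+K\omega V(t)\in\mathcal T,\qquad K(t,t)=V(t).\tag{6}$$

Our hypothesis concerns only polynomials and linear equations with constant coefficients.

**Condition (L).** Every polynomial solution of the linearized system $df\in\mathcal T+\mathcal T'$ has the form $f(t)=R(t,t)$ with a polynomial free kernel $R$.

Below, "analytic" means analytic near the origin. The *parametric* Taylor coefficients are those that can be prescribed freely in the linearized system; Sec. 2.2 gives the definition.

**Theorem 1.** *For every analytic free kernel, eq. (4) defines an analytic solution of (5). If (L) holds, then the following is also true.*

*(a) For every analytic solution $V$ of (5), the problem (6) has an analytic solution $K$. For any such $K$, eq. (4), read as a Volterra equation for $R$, defines an analytic free kernel. Thus every analytic solution of (5) is obtained by dressing.*

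*(b) Every convergent choice of the parametric coefficients belongs to exactly one analytic solution of (5).*

We say that the general solution contains $\kappa$ arbitrary functions of $e$ variables if the number of parametric coefficients of degree $r$ is $\kappa r^{e-1}/(e-1)!+O(r^{e-2})$.

Several ingredients are known. The passage from (4) to (5) is the usual dressing argument; see [1] and, for its Riccati form, [9]. Systems built from the expressions $\partial_lV+V\omega_lV$ occur in [4, 7, 8]. Ganzha and Tsarev [10] studied completeness of Bäcklund transformations in $2+1$ dimensions by matching Taylor coefficients. Our convergence lemma is a version of Riquier's method [11].

Theorem 1 is proved in Sec. 2 and applied to the system of [4] in Sec. 3. Sec. 4 treats resonance interaction in $D$ dimensions. Sec. 5 describes the kernel $\Psi$ of an arbitrary scheme.

## 2 Completeness of the dressing algorithm

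### 2.1 Construction of solutions

Let $R$ be a smooth free kernel on $\Omega\times\Omega$, where $\Omega$ is a convex neighbourhood of $0$. For fixed $t$, the substitution $s=\theta t$ turns (4) into a Fredholm equation on $0\le\theta\le1$.

**Lemma 1.** *On the open set of $t$ where this equation is uniquely solvable, $K$ satisfies (6) and $V$ satisfies (5).*

*Proof.* Write (4) as $(1+\mathcal R_t)K=R$. As functions of $s$, the columns of $K$ are superpositions of columns of $R$. Hence $d_sK\in\mathcal T'$.

By (1), the form $R(s,z)\omega K(z,t)$ is then closed in $z$. So the differential of its integral with respect to the upper limit is the integrand, and differentiation of (4) gives

$$(1+\mathcal R_t)\,d_tK+R(s,t)\,\omega V(t)=d_tR .$$

By (4), the second term equals $(1+\mathcal R_t)K\omega V$. Therefore

$$d_tK+K\omega V=(1+\mathcal R_t)^{-1}d_tR .$$

The inverse operator acts from the left and forms superpositions of rows, so the right side belongs to $\mathcal T$. Adding the first two relations in (6) at $s=t$ gives (5). ∎

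For analytic $R$ and small $s,t$, the Neumann series for $K$ converges uniformly. This proves the first statement of Theorem 1. In the same way, an analytic $K$ determines a unique analytic $R$ through (4).

Eq. (4) also makes sense for formal power series. Let the subscript $r$ denote the homogeneous part of degree $r$. Integration raises the degree, so

$$K_r=R_r+(\text{terms determined by }R_0,\dots,R_{r-1}).\tag{7}$$

Truncations of a formal free kernel are free. Hence Lemma 1 holds for formal series too.

### 2.2 Convergence

Let $Lz=0$ be a first order homogeneous system with constant coefficients for functions $z^k(\zeta_1,\dots,\zeta_\nu)$. Order the derivatives $\partial^\alpha z^k$ of equal order lexicographically by $(\alpha_1,\dots,\alpha_\nu,k)$. A derivative is *principal* if it is the highest term of some linear combination of derivatives of the equations. Otherwise it is *parametric*, as is the corresponding Taylor coefficient.

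Gaussian elimination in each degree gives the following property.

**(P)** The parametric derivatives of a homogeneous polynomial solution of $Lz=0$ are arbitrary. Each principal derivative is a linear combination of lower parametric ones.

**Lemma 2.** *Let a formal series $z$ solve $Lz=g(\zeta,z)$, where $g$ is a polynomial of degree at most two in $z$ with analytic coefficients. If the part of $z$ formed by its parametric coefficients converges, then $z$ converges.*

*Proof.* A derivative of a principal derivative is principal. By Dickson's lemma, all principal derivatives arise by differentiating the left sides of finitely many identities

$$\partial^\gamma z^k=\sum_{(\gamma',k')<(\gamma,k)}c_{\gamma'k'}\,\partial^{\gamma'}z^{k'}+Q(\partial)Lz .\tag{8}$$

Here $|\gamma'|=|\gamma|$, and $Q$ is homogeneous of order $|\gamma|-1$.

Put $\rho_l=\varepsilon^{h^{\nu+1-l}}$. For a large integer $h$, every quantity $\rho^{\gamma-\gamma'}\varepsilon^{k-k'}$ associated with (8) is a positive power of $\varepsilon$. Fix $\varepsilon>0$ so small that, in each identity,

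$$\sum|c_{\gamma'k'}|\,\rho^{\gamma-\gamma'}\varepsilon^{k-k'}\le\tfrac12 .$$

For a scalar series define $\|f\|_r=\max_{|\alpha|=r}\rho^\alpha|\partial^\alpha f(0)|/r!$. This is the least constant $C$ such that $C(\sum_l\zeta_l/\rho_l)^r$ majorizes $f_r$. Consequently $\|ff'\|_r\le\sum_j\|f\|_j\|f'\|_{r-j}$, and $f$ converges exactly when $\|f\|_r$ grows at most geometrically.

Put $a_r=\max_k\varepsilon^k\|z^k\|_r$, and let $p_r$ be the same quantity for the parametric part of $z$. Differentiating (8) and evaluating at $0$, we obtain

$$a_r\le p_r+\tfrac12a_r+C\|Lz\|_{r-1}\qquad(r\ge1),$$

with $C$ independent of $r$. Also $a_0=p_0$. Since $Lz=g$, the series $a(x)=\sum a_rx^r$ is majorized by $2p(x)+xG(x)(1+a(x))^2$, where $p(x)=\sum p_rx^r$ and $G$ are convergent series with nonnegative coefficients.

By the implicit function theorem, the equation $A=2p+xG(1+A)^2$ has a solution analytic at $x=0$. Induction on $r$ gives $a_r\le A_r$. ∎

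### 2.3 Construction of the kernel

We now prove (a) and (b). Suppose that two formal solutions $V,\tilde V$ of (5) agree in degrees below $r$. Their quadratic terms then agree in degree $r-1$, so

$$d(V-\tilde V)_r\in\mathcal T+\mathcal T'.\tag{9}$$

*Existence of $K$.* Apply Sec. 2.2 to the equations for a free kernel, in the coordinates $\zeta=(s-t,\,t)$ taken in this order. Call a derivative *tangential* if it involves none of the variables $s_l-t_l$, and *normal* otherwise. A derivative lower than a tangential one is tangential. So, by (P), a homogeneous free kernel vanishes on the diagonal $s=t$ if its tangential parametric derivatives vanish. Together with (L), this gives:

**(E)** Every homogeneous polynomial solution of the linearized system is the diagonal value of a homogeneous free kernel with arbitrarily prescribed normal parametric derivatives.

Let $V$ be an analytic solution of (5). Suppose that free $R_0,\dots,R_{r-1}$ have been chosen, and let $\tilde K,\tilde V$ be obtained from their sum by (4). Assume that, in degrees below $r$, we have $\tilde V=V$ and the normal parametric coefficients of $\tilde K$ vanish. For $r=0$ these assumptions are empty.

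By (9) and (E), there is a free $R_r$ with $R_r(t,t)=(V-\tilde V)_r$ whose normal parametric coefficients cancel those of $\tilde K_r$. By (7), adding $R_r$ extends both assumptions to degree $r$.

The induction produces a formal solution $K$ of (6). Its parametric part consists of some of the Taylor terms of $V$, so this part converges. The differential equations in (6) have the form required in Lemma 2, since $V$ is analytic. Hence $K$ converges.

*The kernel $R$ is free.* Let $K$ be any analytic solution of (6), and define the analytic function $R$ by (4). Suppose that $R_0,\dots,R_{r-1}$ are free, and let $\tilde K,\tilde V$ be obtained from their sum. By (7), the series $K-\tilde K$ starts with $R_r$. Thus $K\omega V$ and $\tilde K\omega\tilde V$ agree in degree $r-1$. Subtracting the problems (6) for $K$ and $\tilde K$, we find in this degree that $d_sR_r\in\mathcal T'$ and $d_tR_r\in\mathcal T$. By induction, $R$ is free. This proves (a).

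*Prescribed coefficients.* Now apply Sec. 2.2 to the linearized system. By (P), (L) and (7), we can choose free $R_0,R_1,\dots$ successively so that $V$ has the prescribed parametric coefficients in each degree. The resulting formal solution of (5) converges by Lemma 2.

If two solutions have the same parametric coefficients, the lowest part of their difference vanishes by (9) and (P). This proves (b). ∎

## 3 The hierarchy of Burgers type and $n$-wave systems

Let $B=\mathrm{diag}(b_1,\dots,b_N)$ be invertible, and let $u,v,q_k,w_k$ be $N\times N$ matrix fields. They are called $u,v_0,q_k,w_{0k}$ in [4]. Put

$$\begin{aligned}
\nabla_lv&=\partial_lv+vB^lv+w_lu,&\qquad \nabla_lw_k&=\partial_lw_k+vB^lw_k+w_lq_k,\\
\nabla_lu&=\partial_lu+uB^lv+q_lu,&\qquad \nabla_lq_k&=\partial_lq_k+uB^lw_k+q_lq_k .
\end{aligned}$$

The equations of [4, Sec. 2] for these fields are

$$\begin{gathered}
\nabla_lu=(\nabla_1u)B^{l-1},\qquad \nabla_lv-B^{l-1}v'=(\nabla_1v-v')B^{l-1},\\
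\nabla_lq_k=\nabla_1q_{k+l-1},\qquad \nabla_lw_k-B^{l-1}w'_k=\nabla_1w_{k+l-1}-w'_{k+l-1},
\end{gathered}\tag{10}$$

where $v'$ and $w_k'$ are the fields $v_1$ and $w_{1k}$ of [4]. Take $1\le k,l\le D$. Eliminate $v'$, the $w'_k$, and all fields with index greater than $D$. This gives a finite closed system for

$$V=\begin{pmatrix}v&w_1&\cdots&w_D\\ u&q_1&\cdots&q_D\end{pmatrix}.$$

The closed system is exactly (5) for the following scheme. Write $\phi=(\phi_0,f_1,\dots,f_D)$ and $\psi=\binom{c}{p}$, with each block having $N$ components. Set $\phi\,\omega_l\psi=\phi_0B^lc+f_l\,p$, and take the free equations

$$\partial_l\phi_0=\partial_1\phi_0B^{l-1},\qquad \partial_lf_k\ \text{depends only on }l+k,\qquad \partial_lc=B^{l-1}\partial_1c,\qquad \partial_lp=0 .\tag{11}$$

Condition (1) follows directly from (11). The blocks of $\partial_lV+V\omega_lV$ are the four expressions $\nabla_l$ above. The terms $B^{l-1}v'$ and $B^{l-1}w_k'$ form the part belonging to $\mathcal T'$.

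**Theorem 2.** *For every $N$ and every $D\ge4$, all analytic solutions of this system are given by (4). The general solution contains exactly $(D-2)N^2$ arbitrary functions of three variables. In the $(3+1)$-dimensional case their number is $2N^2$.*

### 3.1 Construction of solutions

By Theorem 1, it suffices to verify (L) and count polynomial solutions of the linearized system. Put $x_i=\sum_lb_i^{l-1}t_l$. The linearized system splits by blocks and by matrix entries.

The blocks $u$ and $q_k$ satisfy the free equations in $t$, so they are themselves free kernels independent of $s$. The entry $v_{ij}$ is a polynomial $P(x_i,x_j)$, and we take the kernel $P(x_i(s),x_j(t))$.

It remains to treat the $(i,j)$ entries of $w_1,\dots,w_D$, which we denote by the same letters. They satisfy the condition that $\partial_lw_k-b_i^{l-1}w'_k$ depends only on $l+k$ for some $w_k'$.

Identify the index $l$ of a derivative with the monomial $\lambda^{l-1}$, and do the same for the index $k$ of a component. Extend both identifications linearly to polynomials $P,Q$ of degree less than $D$. The condition says that $\partial_Pw_Q-P(b_i)w'_Q$ is a linear function of the product $PQ$.

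Now use the basis $(\lambda-b_i)^{l-1}$. The free equations for $f_k$ keep their form, $x_i$ becomes $t_1$, and the condition becomes

$$\partial_lw_k\ \text{depends only on }l+k\qquad(2\le l\le D,\ 1\le k\le D).\tag{12}$$

The variable $t_1$ is a parameter in (12). Thus $w=\sum_at_1^aw^{(a)}(t_2,\dots,t_D)$, and each $w^{(a)}$ solves (12).

Consider a solution of (12) that is homogeneous of degree $r\ge1$ in $t_2,\dots,t_D$. The number $\partial_{l_1}\cdots\partial_{l_r}w_k$ is unchanged when a unit is moved between $k$ and one of the $l$'s, within the allowed ranges. Two such moves transfer a unit between two of the $l$'s: the order of the moves can be chosen so that $k$ stays in its range. Hence this number depends only on $l_1+\dots+l_r+k$. The sum takes $(D-2)r+D$ values, and any function of it gives a solution.

Extend this function by zero to the other integers. Use it to define all derivatives of order $r$, including those with some $l$'s equal to $1$. We obtain a homogeneous polynomial solution of the free equations which restricts to the given one at $t_1=0$. Constants extend trivially.

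Let $W^{(a)}$ be such an extension of $w^{(a)}$. Then

$$R(s,t)=\sum_as_1^a\,W^{(a)}(t_1-s_1,t_2,\dots,t_D)$$

is free and equals $w$ on the diagonal. This proves (L).

In total degree $r$, each of the $N^2$ entries of $w$ contributes

$$\sum_{j=0}^r\big((D-2)j+D\big)=\tfrac12(D-2)r^2+O(r)$$

independent solutions. The other blocks contribute $O(r)$. ∎

Thus adding flows to the hierarchy of [4] never gives arbitrary functions of more than three variables. The next scheme removes this restriction.

## 4 Resonance wave interaction in $D$ dimensions

Let $t$ be real. Choose real linear forms $x_1,\dots,x_N$ and $y=(y_\mu)$, with $e\le D-1$ forms $y_\mu$. Assume that $x_i$ and the $y_\mu$ are linearly independent for each $i$.

The indices $\alpha,\beta$ run over three kinds of labels: the labels $i$ of the $x_i$, the labels $\mu$ of the $y_\mu$, and an extra label $0$. Set

$$\phi\,\omega\,\psi=\sum_i\phi_i\psi_i\,dx_i+\sum_\mu(\phi_\mu\psi_0+\phi_0\psi_\mu)\,dy_\mu .$$

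The free equations say that $\phi_i$ depends only on $x_i$, that $\phi_\mu=\partial F(y)/\partial y_\mu$ for some $F$, and that $\phi_0$ is constant. The same equations are imposed on $\psi$. Condition (1) holds.

Put $Z_i=\langle dx_i\rangle$ and $Z_0=0$, and let every $Z_\mu$ be the span of all the $dy_\nu$. Define

$$\Theta_{\alpha\beta}=dV_{\alpha\beta}+\sum_kV_{\alpha k}V_{k\beta}\,dx_k+\sum_\mu(V_{\alpha\mu}V_{0\beta}+V_{\alpha0}V_{\mu\beta})\,dy_\mu .$$

By Cartan's lemma, system (5) consists of

$$\begin{gathered}
\Theta_{\alpha\beta}\in Z_\alpha+Z_\beta,\qquad \sum_\mu\Theta_{0\mu}\wedge dy_\mu=0,\\
\sum_\mu\Theta_{i\mu}\wedge dy_\mu\wedge dx_i=0,\qquad \sum_{\mu,\nu}\Theta_{\mu\nu}\wedge dy_\mu\wedge dy_\nu=0,
\end{gathered}\tag{13}$$

and the same equations for the transposed matrix $\Theta$. In the last block we use that a three-index tensor is a sum of a tensor symmetric in its indices $1,2$ and one symmetric in its indices $1,3$ exactly when its total antisymmetrization vanishes.

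The system contains both classical cases:

1. If only the $V_{ij}$ are nonzero, it is the $n$-wave hierarchy.
2. If only $R_{0\mu}=\partial F/\partial y_\mu$ is nonzero, with $F(0)=0$, then (4) is the Hopf–Cole substitution $V_{0\mu}=(1+F)^{-1}\partial F/\partial y_\mu$.

Now take $D\ge4$ and $e=D-2$. Each space $Z_\alpha+Z_\beta$ has dimension less than $D$, so we can choose the time $t_D$ with $dt_D$ outside all these spaces. Choose constant real vectors $X_{\alpha\beta}=X_{\beta\alpha}$ annihilated by $Z_\alpha+Z_\beta$, with $dt_D(X_{\alpha\beta})=1$. Then (13) implies

$$X_{\alpha\beta}V_{\alpha\beta}+\sum_kdx_k(X_{\alpha\beta})V_{\alpha k}V_{k\beta}+\sum_\mu dy_\mu(X_{\alpha\beta})(V_{\alpha\mu}V_{0\beta}+V_{\alpha0}V_{\mu\beta})=0 .\tag{14}$$

This is an evolution system for quadratically coupled waves with constant group velocities. Its *constraints* are the equations (13) restricted to the hyperplane $\Sigma=\{t_D=0\}$.

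**Theorem 3.** *Let $D\ge4$ and $e=D-2$.*

*(a) All analytic solutions of (13) are given by (4). The general solution contains $2N$ arbitrary functions of $D-1$ variables.*

*(b) For any analytic data on $\Sigma$ satisfying the constraints, the analytic solution of (14) satisfies (13). It is found from the data by solving linear equations only.*

*(c) The reduction $V=V^\dagger$ is preserved by the evolution. It admits solutions with $N$ arbitrary complex functions of $D-1$ variables.*

### 4.1 Construction of solutions

We verify (L) for every $e\le D-1$. In a polynomial solution of the linearized system,

$$V_{ij}=P_{ij}(x_i,x_j),\qquad V_{i\mu}=\frac{\partial W_i(x_i,y)}{\partial y_\mu},\qquad V_{0\mu}=\frac{\partial F(y)}{\partial y_\mu}.$$

The entry $V_{i0}$ depends only on $x_i$, and $V_{00}$ is constant. The transposed entries have the same form. For all these entries we obtain a free kernel by evaluating the arguments attached to the row at $s$, and those attached to the column at $t$.

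The entries $V_{\mu\nu}$ depend only on $y$, and their antisymmetric part is a closed two-form. Hence

$$V_{\mu\nu}=\sigma_{\mu\nu}+\frac{\partial h_\nu}{\partial y_\mu}-\frac{\partial h_\mu}{\partial y_\nu}$$

with polynomials $h_\mu$ and $\sigma_{\mu\nu}=\sigma_{\nu\mu}$. Put $\eta=y'-y$, $\bar y=(y'+y)/2$, and

$$G(y',y)=-2\sum_\mu\eta_\mu h_\mu(\bar y)-\tfrac12\sum_{\mu,\nu}\eta_\mu\eta_\nu\sigma_{\mu\nu}(\bar y).$$

The kernel $R_{\mu\nu}=\partial^2G/\partial y'_\mu\partial y_\nu$, with $y'=y(s)$ and $y=y(t)$, is free and equals $V_{\mu\nu}$ on the diagonal. This proves (L).

For $e=D-2$, the functions $W_i$ and their counterparts in the transposed entries depend on $D-1$ variables. All other entries depend on at most $D-2$ variables. Theorem 1 now gives (a).

The constraints are the system of the same scheme on $\Sigma$, where $x_i$ and the $y_\mu$ remain independent. So Theorem 1 applies on $\Sigma$, and the Cauchy problem is solved in three steps.

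1. Solve the linear problem (6) on $\Sigma\times\Sigma$, and then solve the Volterra equation (4) for $R$.
2. The entries of $R$ are functions of the forms $x_i$ and $y$. Extend $R$ to the whole space by keeping these functions unchanged. The extension is free.
3. Solve (4) for $K$ and $V$.

For $t\in\Sigma$ the segment $[0,t]$ lies in $\Sigma$, so $V$ takes the given initial values. It solves (13), and hence (14). An analytic solution of (14) is determined by its initial values, which proves (b).

If $V$ solves (14), so does $V^\dagger$. By uniqueness, Hermitian data give a Hermitian solution. Next, take a kernel with $R(s,t)^\dagger=R(t,s)$. Every term of the Neumann series for $V$ is then Hermitian, because the $\omega_l$ are real and symmetric. In particular, take $R_{i\mu}=\partial W_i(x_i(s),y(t))/\partial y_\mu$ with arbitrary analytic $W_i$, the conjugate entries $R_{\mu i}$, and all other entries zero. By (7), different gradients $\partial W_i/\partial y_\mu$ give different solutions. This proves (c). ∎

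### 4.2 The $(3+1)$-dimensional resonance equation

The same scheme also gives new solutions of the resonance equation of [4]. Take a kernel whose rows $\mu$ vanish, so that $V_{\mu\beta}=0$. In this subsection $\alpha,\beta,\gamma$ run over the nonzero labels, and $x_\mu=y_\mu$. Put $v_{i\beta}=V_{i\beta}$ and $v_{\mu\beta}=V_{0\beta}$. Then (13) gives

$$dv_{\alpha\beta}+\sum_\gamma v_{\alpha\gamma}v_{\gamma\beta}\,dx_\gamma\in\langle dx_\alpha\rangle+Z_\beta .\tag{15}$$

The resonance system of [4, Sec. 3] involves diagonal matrices $B_l,a_l$ $(1\le l\le4)$, with $B_1=I$. It says that

$$\big(\partial_lv-\partial_1v\,B_l+[v_1,B_l]+v[B_l,v]\big)(a_1B_l-a_l)^{-1}\tag{16}$$

does not depend on $l=2,3,4$, for some auxiliary field $v_1$. Set

$$dx_\beta=\sum_l(B_l)_{\beta\beta}\,dt_l,\qquad A_\beta=\sum_l(a_l)_{\beta\beta}\,dt_l .$$

Suppose that the left side of (15) equals $P\,dx_\alpha+Q\,dx_\beta+W\!A_\beta$. With $(v_1)_{\alpha\beta}=P$, the $(\alpha,\beta)$ entry of (16) equals $-W$ for every $l$, as required.

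Consequently, for $D=4$, every solution of (15) solves the resonance system of size $N+2$, provided that the two forms $A_\mu$ are interchanged copies of the $dy_\mu$: the column of $y_1$ has $A=dy_2$, and the column of $y_2$ has $A=dy_1$. The other forms $A_i$ may be arbitrary, subject to the invertibility needed in (16).

To obtain explicit solutions, take

$$R_{0j}=g_j(x_j(t)),\qquad R_{i\nu}=\frac{\partial W_i}{\partial y_\nu}(x_i(s),y(t)),\qquad W_i(x,0)=0,$$

with all other entries zero. The rows $i$ of (4) give $K_{i\beta}=R_{i\beta}-W_i(x_i(s),y(t))V_{0\beta}$. The row $0$ is then an algebraic equation for $V_{0\beta}$. The result is

$$\begin{gathered}
\Delta=1-\sum_k\int_0^{x_k}g_k(z)W_k(z,y)\,dz,\\
v_{ij}=-\frac{W_ig_j}{\Delta},\qquad v_{\mu j}=\frac{g_j}{\Delta},\qquad v_{\mu\nu}=\frac{\Delta_\nu}{\Delta},\qquad v_{i\nu}=\frac{\partial W_i}{\partial y_\nu}-\frac{W_i\Delta_\nu}{\Delta}.
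\end{gathered}\tag{17}$$

Here $\Delta_\nu$ is the derivative in $y_\nu$ at fixed $x_k$. For generic $g_j$ and $W_i$, every wave is excited. The solution is smooth on the whole space if these functions are smooth and $\sum_k\sup_y\int_{\mathbb R}|g_kW_k|\,dz<1$.

For $D=4$ and the above choice of the $A_\mu$, formulae (17) solve the resonance equation of [4] with $N$ arbitrary functions of three variables, instead of functions of two. They are a binary Darboux transformation with varied integration constants, a device known from equations with self-consistent sources [12].

## 5 Dressing kernels of arbitrary schemes

In Secs. 3 and 4 the kernel $\Psi$ is the sum of an $n$-wave kernel and a term of finite rank. We show that this is true for every scheme, with or without (L).

**Theorem 4.** *For any scheme there are linear coordinates $t$, an integer $\varrho$, and commuting matrices $B_1=I,B_2,\dots,B_D$ with the following property. Consider solutions of (2) holomorphic in a ball. To each row $\phi$ one can assign rows $\tilde\phi,F$, and to each column $\psi$ one can assign columns $\tilde\psi,G$, where $F$ and $G$ have $\varrho$ components, so that*

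$$\partial_l\tilde\phi=\partial_1\tilde\phi\,B_l,\qquad \partial_l\tilde\psi=B_l\,\partial_1\tilde\psi,\qquad \phi\,\omega\,\psi=\sum_l\tilde\phi B_l\tilde\psi\,dt_l+d(FG).\tag{18}$$

*Proof.* We use standard commutative algebra [13] and the following form of the Ehrenpreis–Palamodov fundamental principle [14]. The space $\mathcal O$ of holomorphic functions on a convex domain is an injective module over $S=\mathbb C[\partial_1,\dots,\partial_D]$.

Let $M$ be the graded $S$-module generated in degree zero by the components of $\phi$, with relations (2). Define $M'$ in the same way for $\psi$. Solutions are homomorphisms from these modules to $\mathcal O$. Let $\partial_l$ act on $M\otimes_{\mathbb C}M'$ by the Leibniz rule. By (1), $\phi\,\omega\,\psi$ is a homogeneous one-cocycle of the Koszul complex of this module.

Primary decomposition embeds $M$ in a finite direct sum of graded quotients $X$, each with one associated prime. In generic coordinates, a summand of Krull dimension $k$ is finite and torsion free over $\mathbb C[\partial_1,\dots,\partial_k]$. We enlarge the summands as follows.

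- If $k=0$, keep $X$. Its space of solutions is finite dimensional.
- If $k=1$, replace $X$ by the part of $X[\partial_1^{-1}]$ of nonnegative degree. This is $\mathbb C[\partial_1]\otimes W$, where $W$ is the finite dimensional part of degree zero. The commuting operators $\partial_l/\partial_1$ act on $W$. After merging all such summands, a solution is a row with $\partial_l\tilde\phi=\partial_1\tilde\phi B_l$.
- If $k\ge2$, replace $X$ by its double dual over $\mathbb C[\partial_1,\dots,\partial_k]$. This is again a finitely generated graded $S$-module, and $\partial_1,\partial_2$ is a regular sequence on it. Hence its first Koszul cohomology vanishes.

Treat $M'$ in the same way. Since $\mathcal O$ is injective, $\phi$ and $\psi$ extend to solutions of the enlarged modules. The form $\phi\,\omega\,\psi$ splits into a finite sum of cocycles, one for each pair of summands $(X,X')$.

Suppose that $X$ has dimension at least two. The component of the cocycle of lowest $X'$-degree is a cocycle for the differential acting on $X$ alone, so it is a coboundary for that differential. Subtracting the corresponding full coboundary raises the lowest $X'$-degree. The total degree is fixed and the degrees in $X$ are bounded below, so the process ends. Thus the cocycle is the differential of a fixed finite sum of products. The same argument applies if $X'$ has dimension at least two.

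Suppose that $X'$ has dimension zero. Its solution is a combination of fixed basis solutions, with constant coefficients $G_j$. Each basis solution gives a closed form depending only on $\phi$, and this form has a primitive $F_j$. The contribution of the pair is $d\sum_jF_jG_j$. The case where $X$ has dimension zero is symmetric.

In the remaining case both summands have dimension one. The form is $\sum_l\tilde\phi\,C_l\hat\psi\,dt_l$, with constant matrices $C_l$ and $\partial_l\hat\psi=B_l'\partial_1\hat\psi$. The cocycle identity

$$\partial_1(\tilde\phi\,C_l\hat\psi)=\partial_l(\tilde\phi\,C_1\hat\psi)$$

gives $C_l=B_lC_1=C_1B_l'$. Put $\tilde\psi=C_1\hat\psi$ and collect the exact terms into $d(FG)$. This gives (18). ∎

Integrating (18), we see that $\Psi$ is an $n$-wave kernel, with commuting but possibly nondiagonalizable matrices $B_l$, plus the term

$$F(\lambda;t)G(\mu;t)-F(\lambda;0)G(\mu;0).$$

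The rank of this term is at most $2\varrho$, whatever the dressing functions are.

## 6 Conclusions

For first order dressing schemes, completeness can be checked in the linear approximation. This gives the general analytic solution of the mixed system of [4], and it gives mixed systems with arbitrary functions of $D-1$ variables in every dimension $D\ge4$. Theorem 4 shows that, within this class, an $n$-wave part and a finite rank part of Hopf–Cole type exhaust all possibilities.

The completeness statements are local and analytic, although the dressing itself works for smooth kernels. In Sec. 3 the matrix $B$ is diagonal. We do not claim that (14) is integrable without its constraints, and the solutions (17) require a special choice of two of the forms $A_\beta$. The general solution of the resonance equation of [4] with arbitrary coefficients is not obtained here.

## References

[1] V. E. Zakharov and A. B. Shabat, Funct. Anal. Appl. **8** (1974) 226.

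[2] V. E. Zakharov and S. V. Manakov, Funct. Anal. Appl. **19** (1985) 89.

[3] D. J. Kaup, Physica D **1** (1980) 45.

[4] A. I. Zenchuk, *Generalized hierarchy of matrix Burgers type and $n$-wave equations*, arXiv:nlin/0306010. See also J. Phys. A **37** (2004) 6557.

[5] A. I. Zenchuk and P. M. Santini, *Partially integrable systems in multidimensions by a variant of the dressing method. 1*, arXiv:nlin/0512062.

[6] A. I. Zenchuk, *New multidimensional partially integrable generalization of S-integrable N-wave equation*, arXiv:nlin/0612048.

[7] A. I. Zenchuk, *On integration of multidimensional generalizations of classical C- and S-integrable nonlinear partial differential equations*, arXiv:1002.4980.

[8] A. I. Zenchuk, Theor. Math. Phys. **190** (2017) 43; arXiv:1610.08211.

[9] M. Beck, A. Doikou, S. J. A. Malham and I. Stylianidis, *Grassmannian flows and applications to nonlinear partial differential equations*, arXiv:1702.05084.

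[10] E. I. Ganzha and S. P. Tsarev, Russian Math. Surveys **51** (1996) 1200.

[11] C. Riquier, *Les systèmes d'équations aux dérivées partielles*, Gauthier-Villars, 1910.

[12] O. Chvartatskyi, A. Dimakis and F. Müller-Hoissen, *Self-consistent sources for integrable equations via deformations of binary Darboux transformations*, arXiv:1510.05166.

[13] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[14] L. Ehrenpreis, *Fourier Analysis in Several Complex Variables*, Wiley, 1970; V. P. Palamodov, *Linear Differential Operators with Constant Coefficients*, Springer, 1970.
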